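\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\widetilde K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Res}{Res}

\title[Phase transition for products of Ginibre matrices]
{Residues, convexity and the phase transition for products of Ginibre matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singular values of a product of $M$ independent $N\times N$ complex Ginibre
matrices have Gaussian, critical or GUE local statistics according as $M/N$
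tends to infinity, to a positive constant or to zero. We give a short proof of
this theorem of Liu, Wang and Wang, covering both the kernel limits and the
limit laws of the top singular values. In the first two regimes one contour
integral is replaced by its residues, and dominated convergence applies. In the
third, the second derivative of the limiting action is $1-1/z$, whose imaginary
part is positive in the upper half-plane. This allows the closed contour to be a
triangle or a rectangle, and one estimate then gives the sine kernel, the Airy
kernel and the Tracy--Widom law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Lyapunov exponents}

A linear system driven by independent random matrices $X_1,X_2,\dotsc$ of size
$N\times N$ evolves over $M$ steps by the product
\[
  \Pi_M=X_M\cdots X_2X_1 .
\]
Let $x_1\ge\dots\ge x_N$ be the eigenvalues of $\log(\Pi_M^*\Pi_M)$. The growth
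rates $x_k/(2M)$ are the finite-time Lyapunov exponents, whose study for large
$M$ goes back to Furstenberg and Kesten \cite{FK}. Throughout this paper the
$X_j$ are complex Ginibre matrices, so all entries are independent standard
complex Gaussians. For fixed $N$ the limits of the exponents are then explicit
\cite{Fo}, and Akemann, Burda and Kieburg \cite{ABK14} showed that their
fluctuations are Gaussian.

\subsection{Universality}

Random matrix statistics appear in the opposite limit. By the work of Akemann,
Kieburg and Wei \cite{AKW} and of Kuijlaars and Zhang
\cite[Proposition 5.1]{KZ}, the points $x_k$ form a determinantal process. After
a shift of the integration variables and a passage to logarithms, their result
says that the $n$-point correlation function is
$\det[\K_N(y_a,y_b)]_{a,b=1}^n$, where
\begin{equation}\label{kernel}
  \K_N(x,y)=\int\frac{ds}{2\pi i}\oint\frac{dt}{2\pi i}\,
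  \frac{e^{xt-ys}}{s-t}\,\frac{\Gamma(t)}{\Gamma(s)}
  \left(\frac{\Gamma(s+N)}{\Gamma(t+N)}\right)^{M+1}.
\end{equation}
Here $t$ winds once counterclockwise around $0,-1,\dotsc,1-N$, and $s$ runs
upward along a vertical line to the right of the $t$-contour. (In \cite{KZ} the
line is on the left. This makes no difference, since the residue at $s=t$ is
entire in $t$.) Formula \eqref{kernel} is the only fact about $\Pi_M$ that we
use.

For fixed $M$, Liu, Wang and Zhang \cite{LWZ} derived the sine and Airy kernels
from \eqref{kernel}. The problem of letting $M$ and $N$ grow together was raised
in \cite{ABK14} and by Deift \cite{De}. It was solved by Liu, Wang and Wang
\cite{LWW}, and the crossover was found independently in the physics literature
\cite{ABK19,ABK20}. The critical process has since been studied further
\cite{BS} and shown to be universal in a class of invariant products \cite{Ahn}.
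Gu and Liu \cite{GL} and Gu \cite{Gu} carried the steepest descent analysis of
\cite{LWW} over to truncated unitary and rectangular factors. Our aim is to
prove the main results of \cite{LWW} by a simpler argument.

\subsection{Main results}

Let $M=M(N)$ and $N$ both tend to infinity, and put
\[
  m=M+1,\qquad \kappa=\frac{m}{N},\qquad \psi=\frac{\Gamma'}{\Gamma}.
\]
There are three cases:
\begin{enumerate}
\item[I)] $\kappa\to\infty$ (weak correlation);
\item[II)] $\kappa\to\gamma\in(0,\infty)$ (intermediate correlation);
\item[III)] $\kappa\to0$ (strong correlation).
\end{enumerate}
The next three statements are Theorems 1.1--1.3 of \cite{LWW}, with one misprint
corrected (Remark \ref{misprint}). Every limit in them is uniform for $\xi,\eta$
in compact subsets of $\R$. We write $\Phi$ for the standard normal distribution
function.

\begin{thm}[Normality in case I]\label{thmI}
Assume $M/N\to\infty$. Fix $k\ge1$ and set
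$g_k(\xi)=m\psi(N+1-k)+\sqrt\kappa\,\xi$. Then
\begin{enumerate}
\item $\sqrt\kappa\,e^{\sqrt\kappa(k-1)(\xi-\eta)}\K_N(g_k(\xi),g_k(\eta))
  \to e^{-\eta^2/2}/\sqrt{2\pi}$;
\item $\Prob(x_k\le g_k(\xi))\to\Phi(\xi)$.
\end{enumerate}
\end{thm}

For a kernel $K$, denote its Fredholm determinant on $(\xi,\infty)$ by
\begin{equation}\label{fredholm}
  \mathcal F[K](\xi)=1+\sum_{n\ge1}\frac{(-1)^n}{n!}
  \int_{(\xi,\infty)^n}\det[K(y_a,y_b)]_{a,b=1}^n\,d^ny .
\end{equation}
The critical kernel is
\[
  K_{\rm crit}(\xi,\eta;\gamma)=\int_{1+i\R}\frac{ds}{2\pi i}
  \int_{\Sigma_{-\infty}}\frac{dt}{2\pi i}\,\frac1{s-t}\,
  \frac{\Gamma(t)}{\Gamma(s)}\,
  \frac{e^{\gamma s^2/2-\eta s}}{e^{\gamma t^2/2-\xi t}},
\]
where $\Sigma_{-\infty}\subset\{\Re t<1\}$ runs from $-\infty-i\epsilon$ around
$(-\infty,0]$ to $-\infty+i\epsilon$.

\begin{thm}[Criticality in case II]\label{thmII}
Assume $M/N\to\gamma\in(0,\infty)$ and set
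$g(\xi)=m(\log N-\frac1{2N})+\xi$. Then
\begin{enumerate}
\item $\K_N(g(\xi),g(\eta))\to K_{\rm crit}(\xi,\eta;\gamma)$;
\item $\Prob(x_1\le g(\xi))\to\mathcal F[K_{\rm crit}](\xi)$.
\end{enumerate}
\end{thm}

In case III a parameter $\theta\in[0,\pi)$ selects the position in the spectrum.
For $\theta>0$ let
\[
  v_M=m\log\sin\theta-M\log\sin\frac{M\theta}m-\log\Big(m\sin\frac\theta m\Big),
  \qquad
  \rho=\frac{N\sin\theta\,\sin(\theta/m)}{\pi\sin(M\theta/m)},
\]
and for $\theta=0$ let $v_M=M\log(1+1/M)$ and $\rho=2^{1/3}\kappa^{-2/3}$. The
Airy kernel is $K_{\Ai}(\xi,\eta)=\int_0^\infty\Ai(\xi+r)\Ai(\eta+r)\,dr$, and
$F_{\rm GUE}=\mathcal F[K_{\Ai}]$ is the Tracy--Widom distribution function.

\begin{thm}[GUE statistics in case III]\label{thmIII}
Assume $M/N\to0$ and $M\to\infty$. Fix $\theta\in[0,\pi)$ and set
$g(\xi)=M\log N+\log m+v_M+\xi/\rho$.
\begin{enumerate}
\item If $\theta>0$, then
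\[
  \rho^{-1}e^{-\pi(\xi-\eta)\cot\theta}\,\K_N(g(\xi),g(\eta))
  \to\frac{\sin\pi(\xi-\eta)}{\pi(\xi-\eta)}.
\]
\item If $\theta=0$, then
\[
  \rho^{-1}e^{-\frac NM\frac{\xi-\eta}{\rho}}\,\K_N(g(\xi),g(\eta))
  \to K_{\Ai}(\xi,\eta).
\]
\item If $\theta=0$, then $\Prob(x_1\le g(\xi))\to F_{\rm GUE}(\xi)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{misprint}
In the arXiv version of \cite{LWW}, part (2) is displayed with $N/(M+1)$ in the
exponent, although the proof there produces $N/M$. The two versions differ by
the factor $\exp\big((\xi-\eta)/(M(2\kappa)^{1/3})\big)$, which for $\xi\ne\eta$
tends to $1$ exactly when $N=o(M^4)$. So the displayed version follows from ours
in that range and fails outside it. The factor is a conjugation, and it affects
no correlation function or probability.
\end{rem}

\begin{rem}
Several ingredients below are borrowed. The scalings and the approximate saddle
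point $\zeta_N$ come from \cite{LWZ,LWW}. Writing the kernel as a sum over
residues is a starting point of \cite{ABK20}. Obtaining the sine kernel from the
crossing of two contours is a standard device; see Okounkov \cite{Ok} and
\cite{LWZ,LWW}. So is the use of Hadamard's inequality
\cite[Section 3.4]{AGZ}. Contours of slope $\pm1$ through a real double critical
point were used for closely related polymer actions by Borodin, Corwin and
Ferrari \cite{BCF} and by Barraquand, Corwin and Dimitrov \cite{BCD}, and
polygonal contours appear at the edge in \cite{Gu}. Section \ref{discussion}
describes what is simplified here.
\end{rem}

Section \ref{proofs} contains the proofs, and Section \ref{discussion} compares
them with the earlier ones.

\section{Proofs of main theorems}\label{proofs}

Estimates are asserted for all large $N$. The constants $c,C>0$ do not depend on
$N$ and may change from line to line. In each use of dominated convergence,
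$(\xi,\eta)$ may be replaced by a convergent sequence, which gives uniformity on
compact sets. For fixed $N$, the function $\Gamma(s+N)^m/\Gamma(s)$ is
holomorphic in $\Re s>-N$ and decays exponentially in vertical strips. This
justifies all our deformations of the $s$-contour. We write $r_j=(-1)^j/j!$ for
the residue of $\Gamma$ at $-j$.

We use Stirling's formula \cite[\S5.11]{NIST} in two forms. First,
$\psi(s)=\log s-\frac1{2s}+O(|s|^{-2})$ as $s\to\infty$ in
$|\arg s|\le\pi-\epsilon$. Second,
\begin{equation}\label{stirling}
  -C\log(2+|s|)\le\log|\Gamma(s)|-\Re(s\log s-s)\le C\log(2+|s|),
\end{equation}
where the left inequality holds on all of $\C$, and the right one holds at
distance at least $\frac12$ from the poles. Note that $\Re(s\log s)$ is
continuous on $\C$. For $\Re s\ge\frac12$, \eqref{stirling} is the usual
formula. For $\Re s\le\frac12$, the reflection formula shows that the middle
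expression is $\pi|\Im s|-\log|\sin\pi s|+O(\log(2+|s|))$, and both inequalities
follow. In particular $|1/\Gamma(s)|\le Ce^{2|\Im s|}$ in every vertical strip.

The $m$-th power in \eqref{kernel} is handled through the Weierstrass product
\[
  G_n(s):=\left(\frac{\Gamma(n+s)}{\Gamma(n)}e^{-\psi(n)s}\right)^m
  =\prod_{l\ge n}\left(\frac{e^{s/l}}{1+s/l}\right)^m .
\]
It satisfies
\begin{align}
  \log G_n(s)&=\frac{ms^2}{2n}\Big(1+O\Big(\frac{1+|s|}n\Big)\Big),
    && |s|\le n/2, \label{Ga}\\
  0<1/G_n(-j)&\le e^{-mj^2/(2n)}, && 0\le j<n, \label{Gb}\\
  \partial_b\log|G_n(a+ib)|&\le-m\arctan\frac b{n+a},
    && a>-n,\ b\ge0. \label{Gc}
\end{align}
Indeed, \eqref{Ga} follows by expanding the logarithm of each factor. For
\eqref{Gb}, use $(1-y)e^y\le e^{-y^2/2}$ on $[0,1)$ and
$\sum_{l\ge n}l^{-2}\ge1/n$. The derivative in \eqref{Gc} equals
$-m\sum_{l\ge n}b/((l+a)^2+b^2)$, and the sum is at least the corresponding
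integral over $[n,\infty)$.

The following standard fact takes care of the largest eigenvalue.

\begin{lem}\label{hadamard}
Suppose that $K_N\to K$ pointwise and $|K_N(\xi,\eta)|\le Ce^{-\eta}$ on
$[-L,\infty)^2$. Then $\mathcal F[K_N]\to\mathcal F[K]$ uniformly on
$[-L,\infty)$.
\end{lem}

\begin{proof}
By Hadamard's inequality the $n\times n$ determinant in \eqref{fredholm} is at
most $n^{n/2}C^ne^{-y_1-\dots-y_n}$ in modulus. Since
$\sum_n n^{n/2}(Ce^L)^n/n!<\infty$, dominated convergence applies.
\end{proof}

We have $\Prob(x_1\le x)=\mathcal F[\K_N](x)$ by inclusion--exclusion, and
conjugating a kernel does not change \eqref{fredholm}. So in cases II and III
the limit law of $x_1$ follows once the rescaled kernel satisfies the hypotheses
of Lemma \ref{hadamard} for every $L>0$.

\subsection{Proofs of Theorems \ref{thmI} and \ref{thmII}}

Let $n=N+O(1)$ and $\sigma=a+ib$ with $a$ bounded. For any fixed $\lambda>0$,
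\begin{equation}\label{Gd}
  G_n(\sigma/\sqrt\kappa)\to e^{\sigma^2/2}\ \text{ locally uniformly},
  \qquad |G_n(\sigma/\sqrt\kappa)|\le Ce^{-\lambda|b|}.
\end{equation}
The limit comes from \eqref{Ga}, and it gives the bound for $|b|\le\lambda+1$.
For $b\ge\lambda+1$, \eqref{Gc} gives
\[
  \partial_b\log|G_n(\sigma/\sqrt\kappa)|
  \le-\frac m{\sqrt\kappa}\arctan\frac{\lambda+1}{n\sqrt\kappa+a}
  =-(\lambda+1)+o(1),
\]
and negative $b$ follows by symmetry.

\subsubsection{Proof of Theorem \ref{thmI}}

Put $n=N+1-k$ and
\[
  H(\sigma)=\frac{\sqrt\kappa\,G_n(\sigma/\sqrt\kappa)}
  {\Gamma(1-k+\sigma/\sqrt\kappa)}.
\]
With the abbreviation $p=k-1-j$, define for $q=1,2$
\begin{equation}\label{Iq}
  I_q(\xi,\eta)=\sum_{j=0}^{N-1}\frac{r_j\,e^{\sqrt\kappa\,p\xi}}{G_n(p)}
  \int_{1+i\R}\frac{H(\sigma)e^{-\eta\sigma}}{(\sigma-p\sqrt\kappa)^q}\,
  \frac{d\sigma}{2\pi i}.
\end{equation}
Let $\cN(\xi)$ be the number of eigenvalues above $g_k(\xi)$. We claim the exact
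identities
\begin{equation}\label{identities}
  \sqrt\kappa\,e^{\sqrt\kappa(k-1)(\xi-\eta)}\K_N(g_k(\xi),g_k(\eta))
  =I_1(\xi,\eta),\qquad \E\,\cN(\xi)=k-1+I_2(\xi,\xi).
\end{equation}
To see them, take the residues at $t=-j$ in \eqref{kernel} and substitute
$s=1-k+\sigma/\sqrt\kappa$. The rescaled kernel becomes \eqref{Iq} with $q=1$,
but with the line of integration to the right of all the points $p\sqrt\kappa$.
Integrating its diagonal over $(\xi,\infty)$ gives $\E\,\cN(\xi)$ and raises $q$
to $2$. Now move the line to $\Re\sigma=1$. It passes the $k-1$ points
$p\sqrt\kappa$ with $p\ge1$, at which $H=0$ and $H'=G_n(p)/r_j$. Each of them
contributes $0$ if $q=1$ and $1$ if $q=2$. This proves \eqref{identities}.

Since $1/\Gamma$ has a simple zero at $1-k$, \eqref{Gd} with $\lambda=3$ shows
that on $\Re\sigma=1$
\[
  r_{k-1}H(\sigma)\to\sigma e^{\sigma^2/2},\qquad
  |H(\sigma)|\le C|\sigma|e^{-|\Im\sigma|}.
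\]
In particular the integrals in \eqref{Iq} are uniformly bounded. For $p\ne0$ we
have $1/G_n(p)\le e^{-\kappa p^2/3}$, by \eqref{Ga} if $0<p<k$ and by \eqref{Gb}
if $p<0$. As $\sum_j|r_j|\le e$, the terms with $p\ne0$ add up to
$O(e^{-\kappa/4})$. Dominated convergence in the term $p=0$ gives
\begin{equation}\label{Iqlimit}
  I_q(\xi,\eta)\to\int_{1+i\R}\frac{e^{\sigma^2/2-\eta\sigma}}{\sigma^{q-1}}
  \frac{d\sigma}{2\pi i}=
  \begin{cases}e^{-\eta^2/2}/\sqrt{2\pi},&q=1,\\ 1-\Phi(\eta),&q=2.\end{cases}
\end{equation}
This proves part (1).

We prove part (2) by induction on $k$. If $k>1$, then
$g_k(\xi)=g_{k-1}(\xi-m/(n\sqrt\kappa))$ and $m/(n\sqrt\kappa)\to\infty$, so the
induction hypothesis gives $\Prob(x_{k-1}>g_k(\xi))\to1$. Hence, for $k=1$ as
well as for $k>1$, \eqref{identities} and \eqref{Iqlimit} show that
\[
  Y(\xi):=\#\{l\ge k:x_l>g_k(\xi)\}
  \quad\text{satisfies}\quad \E\,Y(\xi)\to1-\Phi(\xi).
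\]
Fix $L>\xi$ and let $Z=\cN(\xi)-\cN(L)$. The limit kernel in part (1) has rank
one, so the rescaled two-point function tends to $0$ uniformly on $[\xi,L]^2$.
Thus $\E\,Z(Z-1)\to0$. From $Y(\xi)\le Y(L)+Z$ we get
\[
  0\le\E\,Y(\xi)-\Prob(x_k>g_k(\xi))=\E\,(Y(\xi)-1)_+
  \le\E\,Y(L)+\E\,Z(Z-1)\to1-\Phi(L).
\]
Letting $L\to\infty$ gives part (2). The convergence is uniform because the
functions are monotone and $\Phi$ is continuous. \qed

\subsubsection{Proof of Theorem \ref{thmII}}

We have $g(\xi)=m\psi(N)+\xi+\epsilon_N$ with $\epsilon_N=O(1/N)$. Taking
residues in \eqref{kernel},
\[
  \K_N(g(\xi),g(\eta))=\sum_{j=0}^{N-1}
  \frac{r_j\,e^{-j(\xi+\epsilon_N)}}{G_N(-j)}
  \int_{1+i\R}\frac{G_N(s)\,e^{-(\eta+\epsilon_N)s}}{(s+j)\Gamma(s)}\,
  \frac{ds}{2\pi i}.
\]
By \eqref{Gd}, $G_N(s)\to e^{\gamma s^2/2}$ for every $s$, and
$|G_N(s)/\Gamma(s)|\le Ce^{-|\Im s|}$ on the line. By \eqref{Gb},
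$0<1/G_N(-j)\le1$. So for $\xi,\eta\ge-L$ the whole integrand is dominated by
\[
  C\,\frac{e^{j(L+1)}}{j!}\,e^{-|\Im s|}\,e^{-\eta}.
\]
The termwise limit is the residue expansion of $K_{\rm crit}$, which proves part
(1). The majorant also bounds the kernel by $Ce^{-\eta}$, so Lemma
\ref{hadamard} gives part (2). \qed

\subsection{Proof of Theorem \ref{thmIII}}

We substitute $s=z/\kappa$ and $t=w/\kappa$ in \eqref{kernel}. The integrand
then contains the ratio $W(z)/W(w)$, where
\begin{equation}\label{W}
  W(z)=\frac{\Gamma(N+z/\kappa)^m}{\Gamma(N)^m\,\Gamma(z/\kappa)}\,
  e^{-g(0)z/\kappa}
  =\frac{G_N(z/\kappa)\,e^{-\tilde vz/\kappa}}
  {\kappa^{z/\kappa}\,\Gamma(z/\kappa)} .
\end{equation}
Here $g(0)=m\log N+\log\kappa+v_M$ and
$\tilde v=v_M+m(\log N-\psi(N))=v_M+O(\kappa)$.

\medskip\noindent\emph{The saddle point.}
Define
\[
  \zeta_N=\frac{m\sin(\theta/m)}{\sin(M\theta/m)}\,e^{i\theta},
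  \qquad\text{so that}\qquad
  1+\frac{\zeta_N}m=\frac{\sin\theta}{\sin(M\theta/m)}\,e^{i\theta/m}.
\]
For $\theta=0$ this means $\zeta_N=m/M$. In both cases
$v_M=m\log(1+\zeta_N/m)-\log\zeta_N$. Therefore
\[
  \zeta_N\to\zeta:=\theta\cot\theta+i\theta\quad(\zeta=1\text{ if }\theta=0),
  \qquad v_M,\ \tilde v\to v:=\zeta-\log\zeta\in\R .
\]
The limiting action is
\[
  f(z)=\frac{z^2}2-z\log z+z-vz,\qquad f'(\zeta)=0,\qquad f''(z)=1-\frac1z .
\]
In a small fixed disc around $\zeta$, the function $F=\kappa\log W$ satisfies
\[
  F'(z)=m\psi(N+z/\kappa)-\psi(z/\kappa)-g(0)
  =m\log(1+z/m)-\log z-v_M+O(\kappa).
\]
By Cauchy's estimates this may be differentiated. So $F'\to f'$ with all
derivatives, $F'(\zeta_N)=O(\kappa)$, and for $\theta=0$ also
$F''(\zeta_N)=O(\kappa)$. Let $p=2$ if $\theta>0$ and $p=3$ if $\theta=0$, and
put $A=f^{(p)}(\zeta)/p!$. Then $A=1/6$ when $\theta=0$. Taylor's formula gives,
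uniformly for small $|\omega|$,
\begin{equation}\label{taylor}
  F(\zeta_N+\omega)-F(\zeta_N)
  =\big(A+o(1)+O(|\omega|)\big)\,\omega^p+O(\kappa|\omega|).
\end{equation}
Finally put $h=\kappa\rho$. Then $h=\Im\zeta_N/\pi\to\theta/\pi$ if $\theta>0$,
and $h=(2\kappa)^{1/3}$ if $\theta=0$.

\medskip\noindent\emph{The contours.}
Both contours are symmetric about the real axis; see Figure \ref{fig}. The upper
half of $S_N$ is the segment of slope $1$ through $\zeta_N$ from height $0$ to
height $5$, followed by a vertical ray. If $\theta=0$ we translate $S_N$ to the
right by $h$. We orient $S_N$ upward.

Let $R>|\zeta|+10$ be a large constant, and choose $R_N\to R$ with
$R_N/\kappa\in\frac12+\mathbb Z$. Let $T_N$ be the positively oriented boundary
of
\[
  \{a+ib:\ |a|\le R_N,\ \ |b|\le\Im\zeta_N-\mu(a-\Re\zeta_N)\},\qquad
  \mu=\begin{cases}1,&\theta\le1,\\0,&\theta>1.\end{cases}
\]
This is a triangle if $\theta\le1$ and a rectangle if $\theta>1$. It passes
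through $\zeta_N$ and $\bar\zeta_N$, and it surrounds $(-R_N,0]$. Among the
poles $-\kappa j$, $0\le j<N$, of $1/W$, let $P_N$ be the set of those outside
$T_N$. For these we simply take residues, and we write
\[
  \int\varphi\,d\nu=\oint_{T_N}\frac{\varphi(w)}{W(w)}\frac{dw}{2\pi i}
  +\sum_{w\in P_N}\varphi(w)\Res_w\frac1W .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
  \draw[gray] (-5.2,0)--(4,0);
  \foreach \j in {0,...,12} \fill (-0.4*\j,0) circle (2pt);
  \draw[thick] (1.6,0)--(-2.6,4.2)--(-2.6,-4.2)--cycle;
  \draw[thick,dashed,->] (2.1,-4.2)--(2.1,-2.5)--(-0.4,0)--(2.1,2.5)--(2.1,4.2);
  \fill (0.6,1) circle (4pt) (0.6,-1) circle (4pt);
  \node[right] at (0.9,1) {$\zeta_N$};
  \node[left] at (-2.6,2.5) {$T_N$};
  \node[right] at (2.1,3.4) {$S_N$};
  \node[below] at (-4,0) {$P_N$};
  \begin{scope}[xshift=14cm]
    \draw[gray] (-6,0)--(4.2,0);
    \foreach \j in {0,...,14} \fill (-0.4*\j,0) circle (2pt);
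    \draw[thick] (-3.4,-1.5) rectangle (3.4,1.5);
    \draw[thick,dashed,->] (0.2,-4.2)--(0.2,-2.5)--(-2.3,0)--(0.2,2.5)--(0.2,4.2);
    \fill (-0.8,1.5) circle (4pt) (-0.8,-1.5) circle (4pt);
    \node[above left] at (-0.6,1.5) {$\zeta_N$};
    \node[above] at (2.7,1.5) {$T_N$};
    \node[right] at (0.2,3.6) {$S_N$};
    \node[below] at (-4.8,0) {$P_N$};
  \end{scope}
\end{tikzpicture}
\caption{The contours for $0<\theta\le1$ (left) and $\theta>1$ (right), not to
scale.}\label{fig}
\end{figure}

Let $\widehat K_N(\xi,\eta)$ be the left-hand side in part (1) or (2) of the
theorem. The number $\Re\zeta_N/h$ equals $\pi\cot\theta$ if $\theta>0$ and
$N/(M\rho)$ if $\theta=0$. Hence in both cases
\begin{equation}\label{Khat}
  \widehat K_N(\xi,\eta)=\frac1h\int d\nu(w)\int_{R+1+i\R}\frac{dz}{2\pi i}\,
  \frac{W(z)}{z-w}\,
  \exp\frac{\xi(w-\Re\zeta_N)-\eta(z-\Re\zeta_N)}h .
\end{equation}
All three parts of the theorem follow from the next lemma, which is proved in
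Section \ref{lemmaproof}.

\begin{lem}\label{main}
Let $W_0=|W(\zeta_N)|$ and $d(z)=\min(|z-\zeta_N|,|z-\bar\zeta_N|)$. If $R$ is
large enough, there are $c,C>0$ such that
$D(z):=C\exp\big(-c\min(d(z),d(z)^p)/\kappa\big)$ satisfies
\[
  \frac{|W|}{W_0}\le D\ \text{ on }S_N,\qquad
  \frac{W_0}{|W|}\le D\ \text{ on }T_N,\qquad
  \Big|\Res_w\frac{W_0}W\Big|\le\kappa D(w)\ \text{ for }w\in P_N .
\]
\end{lem}

\subsubsection{Proof of part (1) of Theorem \ref{thmIII}}

Move the $z$-contour in \eqref{Khat} to $S_N$. The pole $z=w$ is crossed exactly
when $w$ lies on the arc of $T_N$ to the right of $S_N$, which runs from
$\bar\zeta_N$ to $\zeta_N$. As $\Im\zeta_N=\pi h$, these residues contribute
\[
  \frac1h\int_{\bar\zeta_N}^{\zeta_N}e^{(\xi-\eta)(w-\Re\zeta_N)/h}
  \frac{dw}{2\pi i}=\frac{\sin\pi(\xi-\eta)}{\pi(\xi-\eta)} .
\]
It remains to bound the integral with $z\in S_N$. There the exponential in
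\eqref{Khat} is at most $Ce^{Cd(w)}$ in modulus. The points of $P_N$ are at
distance at least $1$ from $S_N$, so by Lemma \ref{main} they contribute
$O(e^{-c/\kappa})$. The polygons $S_N$ and $T_N$ meet only at $\zeta_N$ and
$\bar\zeta_N$, at a fixed nonzero angle, so $|z-w|\ge c\sqrt{d(z)d(w)}$ on
$S_N\times T_N$. By Lemma \ref{main}, the integral over $S_N\times T_N$ is at
most
\[
  C\int_{S_N}\frac{D(z)}{\sqrt{d(z)}}\,|dz|
  \int_{T_N}\frac{D(w)}{\sqrt{d(w)}}\,|dw|
  =O(\kappa^{1/4})\cdot O(\kappa^{1/4}).
\]
This proves part (1), with error $O(\sqrt{M/N})$. \qed

\subsubsection{Proof of parts (2) and (3) of Theorem \ref{thmIII}}

Now $S_N$ lies to the right of $T_N$, so moving the $z$-contour to $S_N$ crosses
no pole. Put $z=\zeta_N+h\sigma$ and $w=\zeta_N+h\tau$. Then $\Re\sigma\ge1$ on
$S_N$ and $\Re\tau\le0$ on $T_N\cup P_N$. The part of \eqref{Khat} coming from
$T_N$ is
\begin{equation}\label{edge}
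  \iint\frac{W(\zeta_N+h\sigma)}{W(\zeta_N+h\tau)}\,
  \frac{e^{\xi\tau-\eta\sigma}}{\sigma-\tau}\,
  \frac{d\sigma}{2\pi i}\frac{d\tau}{2\pi i}.
\end{equation}
Fix $L>0$. For $\xi,\eta\ge-L$ we have
$|e^{\xi\tau-\eta\sigma}|\le e^{-\eta}e^{L(|\sigma|+|\tau|)}$. Since
$h^3=2\kappa$,
\[
  D(z)=C\exp\big(-2c\min(h^{-2}|\sigma|,|\sigma|^3)\big)\le C'e^{-(L+1)|\sigma|},
\]
and likewise for $D(w)$. By Lemma \ref{main}, the integrand in \eqref{edge} is
therefore bounded by $Ce^{-\eta-|\sigma|-|\tau|}$. For the same reason the part
of \eqref{Khat} coming from $P_N$ is at most
\[
  Ce^{-\eta}\,\frac\kappa h\sum_{j>R_N/\kappa}e^{-\kappa j/h}
  \le Ce^{-\eta}e^{-R_N/h}.
\]
In particular $|\widehat K_N(\xi,\eta)|\le Ce^{-\eta}$ on $[-L,\infty)^2$.

In the region $|\sigma|,|\tau|\le1/h$, the contours in \eqref{edge} coincide
with the upward oriented wedges $1+e^{\pm\pi i/4}\R_+$ and
$e^{\pm3\pi i/4}\R_+$. The rest of the integral tends to $0$ by the bound on the
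integrand. By \eqref{taylor}, the ratio in \eqref{edge} tends to
$e^{\sigma^3/3-\tau^3/3}$. Dominated convergence on the wedges gives
\[
  \widehat K_N(\xi,\eta)\to\iint
  \frac{e^{\sigma^3/3-\eta\sigma}}{e^{\tau^3/3-\xi\tau}}\,\frac1{\sigma-\tau}\,
  \frac{d\sigma}{2\pi i}\frac{d\tau}{2\pi i}=K_{\Ai}(\xi,\eta),
\]
where the last equality follows from
$1/(\sigma-\tau)=\int_0^\infty e^{-r(\sigma-\tau)}dr$ and the contour integral
for $\Ai$. This is part (2), and Lemma \ref{hadamard} gives part (3). \qed

\subsubsection{Proof of Lemma \ref{main}}\label{lemmaproof}

Since $|W(\bar z)|=|W(z)|$, it suffices to work in the closed upper half-plane.
The function $u=\Re f$ is continuous there. Apply \eqref{Ga} and
\eqref{stirling} to the second expression in \eqref{W}. As
$\kappa N=m\to\infty$, we obtain, uniformly on bounded sets,
\begin{equation}\label{ulimit}
  \kappa\log|W(z)|\le u(z)+o(1),\qquad
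  \text{with equality if }\operatorname{dist}(z,\{0,-\kappa,-2\kappa,\dotsc\})
  \ge\frac\kappa2 .
\end{equation}
By the choice of $R_N$, equality holds on all of $T_N$. In particular
$\kappa\log W_0\to u(\zeta)$.

\medskip\noindent\emph{Step 1: the distant poles.}
Let $w=-a=-\kappa j\in P_N$. By \eqref{W}, \eqref{Gb} and
$\kappa^{-j}/j!\le e^{1/\kappa}$,
\[
  \Big|\Res_w\frac{W_0}W\Big|
  =\kappa W_0\,\frac{\kappa^{-j}}{j!}\,\frac{e^{-\tilde vj}}{G_N(-j)}
  \le\kappa\exp\frac{C+Ca-a^2/2}\kappa ,
\]
with $C$ independent of $R$. Since $a>R_N$, for large $R$ this is at most
$\kappa e^{-2a/\kappa}\le\kappa e^{-d(w)/\kappa}$. We fix such an $R$, taking it
so large that also $u(\pm R)>u(\zeta)$.

\medskip\noindent\emph{Step 2: convexity.}
Let $S$ and $T$ be the limits of the upper halves of $S_N$ and $T_N$. The second
derivative of $u$ in the direction $e^{i\alpha}$ is
$\Re\big(e^{2i\alpha}(1-1/z)\big)$. At $z=a+ib$ with $b>0$ it takes the
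following values:
\[
  \begin{array}{c|c|c|c}
  \text{slope }1&\text{slope }-1&\text{horizontal}&\text{vertical}\\ \hline
  -b/|z|^2& b/|z|^2& 1-a/|z|^2& a/|z|^2-1
  \end{array}
\]
So $u$ is strictly concave along lines of slope $1$ and strictly convex along
lines of slope $-1$. In $|z|>1$ it is also strictly convex horizontally and
strictly concave vertically. The top side of the rectangle has height
$\theta>1$, so it lies in $|z|>1$.

Since $f'(\zeta)=0$, it follows that, apart from the point $\zeta$ itself,
$u<u(\zeta)$ on the slanted segment of $S$ and $u>u(\zeta)$ on the non-vertical
side of $T$. A vertical side of $T$ joins an endpoint of that side to $-R$ or
$R$. Thus $u>u(\zeta)$ at both of its ends, and by concavity on all of it.

\medskip\noindent\emph{Step 3: the bounded parts of the contours.}
For small $|\omega|$ we have
\[
  \Re(A\omega^p)\ge c|\omega|^p\ \text{ if }\zeta_N+\omega\in T_N,\qquad
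  \Re(A\omega^p)\le C\kappa-c|\omega|^p\ \text{ if }\zeta_N+\omega\in S_N .
\]
For $\theta>0$ this is the table above at $z=\zeta$. For $\theta=0$, we have
$\arg\omega=3\pi/4$ on $T_N$, while on $S_N$ we have $\omega=h\sigma$ with
$\sigma\in1+e^{\pi i/4}\R_+$, where $\Re\sigma^3\le C-|\sigma|^3/2$. By
\eqref{taylor}, the bounds of the lemma hold where $d\le\delta$, for some small
fixed $\delta>0$.

Now consider the points with $d\ge\delta$. The vertices of our polygons converge
and $u$ is continuous. So Step 2, compactness and \eqref{ulimit} give
$\kappa\log(|W|/W_0)\ge c$ at such points of $T_N$, and
$\kappa\log(|W|/W_0)\le-c$ at such points of the slanted segment of $S_N$. This
suffices, because $d$ is bounded there.

\medskip\noindent\emph{Step 4: the vertical ray of $S_N$.}
Here $z=a+ib$ with $a$ bounded and $b\ge5$. The sum of a nonnegative unimodal
function over the integers is at most its integral plus its maximum, so
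\[
  \Im\psi(z/\kappa)=\sum_{l\ge0}\frac{\kappa b}{(a+\kappa l)^2+b^2}
  \le\pi+\frac\kappa b .
\]
Together with \eqref{W} and \eqref{Gc}, this gives
\[
  \partial_b\big(\kappa\log|W(z)|\big)
  \le-m\arctan\frac5{m+a}+\pi+\frac\kappa5=\pi-5+o(1)\le-1 .
\]
Starting from the bound of Step 3 at $b=5$, we find
$\kappa\log(|W(z)|/W_0)\le-c-(b-5)\le-c'd(z)$ on the ray. This completes the
proof of Lemma \ref{main}, and hence of Theorem \ref{thmIII}. \qed

\section{Further discussion}\label{discussion}

\subsection{Comparison with earlier proofs}

The arguments in \cite{LWW}, and their extensions in \cite{GL,Gu}, use a
$t$-contour that reaches the last pole $1-N$. They estimate the action on each
of its pieces, and they separate local from global contributions at radii that
are fractional powers of $M$ and $N$. The proof above is shorter for three
reasons.

First, individual residues are bounded by the elementary inequality \eqref{Gb}.
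In cases I and II this removes the $t$-contour and the local--global splitting
altogether. In case III it confines the contour to a bounded set, where the
finite-$N$ action can be replaced by its limit $f$.

Second, the signs needed in case III are read off from $f''(z)=1-1/z$. They
replace the monotonicity analysis along an $M$-dependent transcendental curve in
\cite{LWW}, together with the separate global estimates for the bulk and the
edge. Lemma \ref{main} also supplies the majorant for Lemma \ref{hadamard}, so
no trace norm estimate is required.

Third, the identity $\E\,\cN(\xi)=k-1+I_2(\xi,\xi)$ locates the $k$-th
eigenvalue in case I by the same computation that gives the kernel limit. It
replaces the estimates of the kernel in the gaps between consecutive Gaussian
windows.

\subsection{Scope of the argument}

As in \cite{LWW}, the index $k$ and the angle $\theta$ are fixed, and we claim
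no uniformity in them. The supplementary results in \cite[Section 3]{LWW}, on
the critical bulk kernel, on transitions between the limit kernels and on
rectangular factors, are not treated here.

\end{document}
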